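# Higher Semiadditive K-Theory Is Not Monochromatic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Ben-Moshe and Schlank that the higher semiadditive K-theory of a $T(n)$-local ring is its $T(n+1)$-localized K-theory. At odd primes it fails for the $K(n)$-local sphere at every positive height, because of an additional $T(1)$-local part. For $p\ge5$ we prove a corrected formula valid for all $K(1)$-local rings. The proof uses categorical ambidexterity to view one category of local systems both as a limit and as a colimit, and applies a fixed point argument to each description.

## 1 Introduction

### 1.1 Main Results

We fix a prime $p$, and all categories are $\infty$-categories. A *$p$-space* is a $\pi$-finite space whose homotopy groups are $p$-groups.

By categorical ambidexterity, due to Harpaz [Har] and in greater generality to Ben-Moshe [BM], the categories of local systems $\mathcal C^A$ are functorial in spans of $p$-spaces. Ben-Moshe and Schlank [BMS] used this to define *$m$-semiadditive K-theory* $K^{[m]}$. It is obtained from $A\mapsto K(\mathcal C^A)$ by universally imposing descent for $m$-truncated $p$-spaces while retaining the transfers. For a $T(n)$-local ring $R$, one takes the category $\mathcal C_R$ of dualizable $T(n)$-local $R$-modules. In the introduction to [BMS] they make the following conjecture.

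**Conjecture.** For every $R\in\mathrm{Alg}(\mathrm{Sp}_{T(n)})$ and $m\ge1$, we have $K^{[m]}(R)\simeq L_{T(n+1)}K(R)$.

Two lines of work support it.

Ben-Moshe and Schlank proved the case $n=0$ and treated the completed Johnson–Wilson spectrum. For large $m$, they showed that $K^{[m]}(R)$ has semiadditive height exactly $n+1$ when $R$ has height $n$ $p$-th roots of unity. They asked whether this hypothesis can be dropped.

Ben-Moshe, Carmeli, Schlank and Yanovski [BMCSY] then proved that the $T(n+1)$-local variant $K^{[m]}_{T(n+1)}(R)$ is always $L_{T(n+1)}K(R)$. What remained was to show that $K^{[m]}(R)$ is itself $T(n+1)$-local.

We show that this is false, and that the hypothesis on roots of unity cannot be dropped.

**Theorem A** (Theorem 2.14). *Let $n,m\ge1$, and let $R$ be $\mathbb S_{T(n)}$ or $\mathbb S_{K(n)}$. Then $K^{[m]}_{T(1)}(R)\ne0$ if and only if $p$ is odd or $m<n$. In each of these cases the conjecture fails for some commutative $K(n)$-local ring. If $p$ is odd, it fails for $R$ itself.*

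Theorem A comes from an exact calculation. Put $q=p^n$. Let $J$ be the homotopy fixed points of Lubin–Tate theory under the discrete subgroup $\mu_{q-1}\times(1+2p)^{\mathbb Z}$ of the Morava stabilizer group. The characters of $\mu_{q-1}$ give idempotents $e_d\in K_0(\mathcal C_J)_{(p)}$, one for each divisor $d$ of $q-1$. Set

$$r_j(d)=\#\Big\{I\subset\{0,\dots,n-1\}\ :\ |I|=j,\ \ d\ \text{ divides }\sum_{i\in I}p^i\Big\}.$$

We call $d$ *$m$-free* if $r_1(d)=\dots=r_m(d)=0$.

**Theorem B** (Theorem 2.13). *For every $K(n)$-local $\mathbb E_1$-algebra $R$ over $J$,*

$$K^{[m]}_{T(1)}(R)\simeq\prod_{d\ m\text{-free}}e_d\,L_{T(1)}K(\mathcal C_R[1/p]).$$

*For $R=J$, every factor is non-zero.*

For $n=1$ and $p$ odd we have $J=\mathbb S_{K(1)}$, and every $d>1$ is $m$-free. Together with a theorem of Burklund, Hahn, Levy and Schlank [BHLS], this determines $K^{[m]}$ completely when $p\ge5$.

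**Theorem C** (Theorem 2.15). *Let $p\ge5$ and $m\ge1$. For every $K(1)$-local $\mathbb E_1$-ring $R$,*

$$K^{[m]}(R)\simeq L_{T(2)}K(R)\times(1-e_1)\,L_{T(1)}K(\mathcal C_R[1/p]).$$

**Remark 1.1.** The extra factor is related to Galois extensions of degree prime to $p$. Burklund and Clausen have announced that $T(n+1)$-local K-theory descends along all finite $T(n)$-local Galois extensions (see [Jin, Remark 3.30]). We do not use their result. Our factor lives at height one, and comes from modules which are dualizable but not perfect.

**Remark 1.2.** We do not decide the conjecture for $p=2$ and $m\ge n$. For $n\ge2$, we do not determine the parts of heights $2,\dots,n$, nor whether $K^{[m]}(R)$ is always $L^f_{n+1}$-local.

### 1.2 Sketch of the Proof

Write $A_j=B^jC_p$, and let $E$ be Lubin–Tate theory.

1. **Cardinalities.** On the factor cut out by $e_d$, the cardinality of $A_j$ is $p^{r_j(d)}$ (Corollary 2.7). Hence only $m$-free divisors can contribute at height one.

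2. **Concentration.** The category $\mathcal C_J^{A_j}$ is a limit, with the pointwise tensor product. By ambidexterity it is also a colimit, with the convolution product. The two units have endomorphisms described by $E^{A_j}$ and $E[A_{j-1}]$. A Koszul complex for each product shows that only the zero sections of the associated group schemes contribute (Proposition 2.11).

3. **Theorem B.** Using the span functoriality, we deduce that each $m$-free factor already satisfies descent (Proposition 2.12). It therefore survives unchanged. An eigenspace functor shows that it is non-zero (Proposition 2.8).

4. **Theorems A and C.** We compare with the cardinalities at the other heights.

### 1.3 Acknowledgements

The span formalism and the identification of the limit with the colimit are taken from [BM]. The Koszul argument follows the localization theorems of Segal [Seg] and Thomason [Tho]. Deducing descent from an invertible transfer is also an idea of Thomason, developed in [CMNN]. The invertible modules below are versions of the $p$-adic spheres of [HMS]. The use of a Lichtenbaum–Quillen theorem in Theorem C follows [BMS].

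## 2 The Proof

Fix $n,m\ge1$. We write $K$ for $p$-localized connective K-theory, which is a localizing invariant after $T(h)$-localization for $h\ge1$. Tensor products and colimits of local spectra are implicitly localized. For a small stable category $\mathcal C$, we write $\mathcal C[1/p]$ for the idempotent completion of its quotient by the $p$-power torsion objects. This operation inverts $p$ on mapping spectra.

### 2.1 Recollections

Let $\mathcal K$ consist of the $p$-spaces, the finite categories and the idempotent category. Let $\mathrm{Cat}_{\mathcal K}$ be the category of small categories with $\mathcal K$-indexed colimits and functors preserving them.

**Theorem 2.1** ([BM, Proposition 2.21 and Remark 1.2]). *Let $\mathcal C\in\mathrm{Cat}_{\mathcal K}$. The constant colimit $\mathcal C[A]$ is equivalent to $\mathcal C^A$, naturally in the $p$-space $A$, where a map $f$ acts on $\mathcal C^A$ by left Kan extension $f_!$. Moreover, $A\mapsto\mathcal C^A$ extends to spans of $p$-spaces, with the two legs acting by restriction and by left Kan extension.*

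Both structures are obtained from the case of the unit by tensoring with $\mathcal C$. They are therefore linear over any commutative algebra acting on $\mathcal C$. The theorem applies to the category $\mathcal C_R$ of left dualizable modules [BMS].

**Definition 2.2** ([BMS]). Let $\mathrm{Span}_m$ be the category of spans of $m$-truncated $p$-spaces. A functor $F\colon\mathrm{Span}_m\to\mathrm{Sp}_{(p)}$ is *Segal* if $F(A)\to F(\mathrm{pt})^A$ is an isomorphism for every $A$.

We let $K^{[m]}(R)$ be the reflection of $A\mapsto K(\mathcal C_R^A)$ into Segal functors. We let $K^{[m]}_{T(h)}(R)$ be its reflection into Segal functors with $T(h)$-local values. The underlying spectrum of a Segal functor is its value at the point.

Segal functors form a presentably symmetric monoidal stable $m$-semiadditive category, and these constructions are lax symmetric monoidal [BMS].

The span $\mathrm{pt}\leftarrow A\to\mathrm{pt}$ induces a natural endomorphism $|A|$ of every functor on $\mathrm{Span}_m$. On $K(\mathcal C^Y)$ it is induced by tensoring with $A$. On a Segal functor it is the semiadditive cardinality of $A$.

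We use the following known results.

**Theorem 2.3.**

1. ([CSY1], [Har]) *Evaluation at the point identifies $T(h)$-local Segal functors with $\mathrm{Sp}_{T(h)}$.*
2. ([CSY2]) *In $\mathrm{Sp}_{T(h)}$, the cardinality $|A_j|$ acts invertibly on every object if $j\ge h$, and on no non-zero object if $j<h$. Rationally $|A_1|=1/p$. In height $n$ Lubin–Tate theory, $|A_j|=p^{\binom{n-1}{j}}$.*
3. ([CMNN, Theorem C], [BMCSY, Theorem A]) *The functor $L_{T(h+1)}K$ preserves limits indexed by $p$-spaces of $L_h^f$-local idempotent complete stable categories. For $T(n)$-local $R$ we have*
$$K^{[m]}_{T(n+1)}(R)\simeq L_{T(n+1)}K(\mathcal C_R)\simeq L_{T(n+1)}K(R).$$

### 2.2 The Ring $J$

Let $\mathcal O=W(\mathbb F_q)$ and $\mathbb Q_q=\mathcal O[1/p]$. Let $\mathbb G_0$ be the Lubin–Tate formal $\mathcal O$-module with $[p](x)=px+x^q$. Let $E$ be the Lubin–Tate spectrum of its reduction, with universal deformation $\mathbb G$ over $E_0=\pi_0E$.

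The group $\mathcal O^\times$ acts on $E$ as a commutative algebra over the spherical Witt vectors $\mathbb S_{\mathcal O}$. The deformation $\mathbb G_0$ is classified by an $\mathcal O^\times$-invariant map $z\colon E_0\to\mathcal O$. Put

$$\mu=\mu_{q-1}\subset\mathcal O^\times,\qquad\gamma=1+2p,\qquad\Gamma=\mu\times\gamma^{\mathbb Z},\qquad J=E^{h\Gamma},$$

where $\Gamma$ is regarded as a discrete group.

An element of an $\mathcal O[\mu]$-module has *weight* $a\in\mathbb Z/(q-1)$ if each $\zeta\in\mu$ acts on it by $\zeta^a$. The central element $\gamma$ acts trivially on $E_0$. By averaging over $\mu$, we can write $E_0=\mathcal O[[u_1,\dots,u_{n-1}]]$ with homogeneous $u_i\in\ker z$. We can also choose a unit $u\in\pi_2E$ on which $\Gamma$ acts through its inclusion in $\mathcal O^\times$. Depending on conventions, this may require inverting the action, which affects nothing below.

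The group $\Gamma$ has $p$-local cohomological dimension one. Thus for a $p$-local spectrum $M$ with a $\Gamma$-action there is an exact sequence

$$0\to H^1(\Gamma;\pi_1M)\to\pi_0M^{h\Gamma}\to H^0(\Gamma;\pi_0M)\to0.\tag{1}$$

For the same reason, every character $\Gamma\to\mathcal O^\times$ is realized by an action on the module $\mathbb S_{\mathcal O}$, uniquely up to equivalence. It therefore defines an invertible object of

$$\mathcal M=\mathrm{Mod}_E(\mathrm{Sp}_{K(n)})^{h\Gamma}.$$

Let $\chi$ correspond to the character which is tautological on $\mu$ and trivial on $\gamma$. Let $\lambda$ correspond to the character which is trivial on $\mu$ and tautological on $\gamma$. By (1), the class $u$ gives an equivalence

$$\Sigma^2\chi\otimes\lambda\simeq\mathbb 1.\tag{2}$$

**Lemma 2.4.** *The functor $E\otimes_J-\colon\mathrm{Mod}_J(\mathrm{Sp}_{K(n)})\to\mathcal M$ is fully faithful, and its image contains $\chi^{\pm1}$ and $\lambda^{\pm1}$.*

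*Proof.* The right adjoint $(-)^{h\Gamma}$ is the fiber of $\gamma-1$ on the $\mu$-invariant summand, so it preserves colimits. The unit of the adjunction is an isomorphism at $J$, and hence everywhere. The image is thus the localizing subcategory generated by $\mathbb 1$.

The object $\lambda$ is induced from the $p$-local sphere with the automorphism $1+2p$. This automorphism is the identity on $\mathbb S/p$, so $\lambda^{\pm1}/p\simeq\mathbb 1/p$. Every $M\in\mathcal M$ is the colimit of the objects $\Sigma^{-1}M/p^r$. Hence $\lambda^{\pm1}$ lies in the image, and so does $\chi^{\pm1}$ by (2). ∎

We write $\mathcal U=\mathcal C_J$, and regard it as a full subcategory of $\mathcal M$.

**Definition 2.5.** The class of $\chi$ gives a ring map

$$\mathbb Z_{(p)}[\chi]/(\chi^{q-1}-1)\cong\prod_{d\mid q-1}\mathbb Z_{(p)}[\zeta_d]\longrightarrow K_0(\mathcal U).$$

We let $e_d$ be the image of the idempotent of the $d$-th factor.

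Note that $1-[\chi]^a$ is invertible in $e_dK_0(\mathcal U)$ whenever $d\nmid a$, because $d$ is prime to $p$.

We next recall a calculation of Hopkins and Lurie [HL, §3.4], which extends work of Ravenel and Wilson. For $j\ge1$, the modules $E[A_j]$ and $E^{A_j}$ are finite free and even. The cup product $A_1^j\to A_j$ identifies $\operatorname{Spec}\pi_0E[A_j]$ with the group scheme of alternating $j$-linear maps from $\mathbb G[p]$ to $\mathbb G_m$. Its Cartier dual is $\operatorname{Spec}\pi_0E^{A_j}$. These identifications are $\Gamma$-equivariant, since they are induced by maps of spaces.

Let $H$ be either of these two Hopf algebras. As $H[1/p]$ is étale over $E_0[1/p]$, the zero section is cut out by an idempotent $\epsilon\in H[1/p]$. It is the unique element of counit $1$ such that $y\epsilon=\mathrm{counit}(y)\epsilon$ for all $y$.

**Lemma 2.6.** *Let $j\ge1$, let $H$ be $\pi_0E^{A_j}$ or $\pi_0E[A_j]$, and let $d\mid q-1$.*

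1. *The element $\gamma$ acts trivially on $H$.*
2. *An element $\zeta\in\mu$ of order $d$ has trace $p^{r_j(d)}$ on $H\otimes_{E_0,z}\mathcal O$.*
3. *If $r_j(d)=0$, then $1-\epsilon$ lies in the ideal of $H[1/p]$ generated by the homogeneous elements of weight not divisible by $d$.*

*Proof.* The first claim holds because $\gamma$ acts trivially on $E_0$ and on $\mathbb G[p]$.

The group $V=\mathbb G_0[p](\overline{\mathbb Q}_p)$ is a one-dimensional $\mathbb F_q$-vector space. The $\overline{\mathbb Q}_p$-points of $\operatorname{Spec}H$ above $z$ are $\bigwedge^j_{\mathbb F_p}V$ or its dual. The eigenvalues of $\zeta$ on $V\otimes_{\mathbb F_p}\overline{\mathbb F}_p$ are the reductions of $\zeta^{p^i}$ for $0\le i<n$. In both cases $\zeta$ therefore has exactly $p^{r_j(d)}$ fixed points. This proves the second claim.

The ideal in the third claim defines the $\zeta$-fixed subscheme of $\operatorname{Spec}H[1/p]$. This lies over the fixed subscheme $Z$ of $\operatorname{Spec}E_0[1/p]$. The scheme $Z$ is obtained by setting some of the $u_i$ to zero, so it is connected and contains $z$.

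Over $Z$, the element $\zeta$ is an automorphism of a finite étale cover. Its fixed subscheme is therefore finite étale over $Z$. It has degree $p^{r_j(d)}=1$ at $z$, so it is the zero section, on which $1-\epsilon$ vanishes. ∎

**Corollary 2.7.** *For $j\ge1$ we have $e_d\,[\mathbb 1[A_j]]=p^{r_j(d)}e_d$ in $K_0(\mathcal U)$.*

*Proof.* Choose a homogeneous $E_0$-basis of $\pi_0E[A_j]$. It is $\gamma$-invariant, so by (1) it exhibits $\mathbb 1[A_j]$ as a direct sum of powers of $\chi$. Now apply Lemma 2.6(2). ∎

Although $\chi$ has rank one, its class is far from trivial.

**Proposition 2.8.** *For every $d\mid q-1$, the element $e_d$ is non-zero in $\pi_0L_{T(1)}K(\mathcal U[1/p])$.*

*Proof.* By (1), each $u_i$ defines a map from a power of $\chi$ to $\mathbb 1$. Let $\kappa$ be the tensor product of their cofibers, so that $\pi_*\kappa=\mathcal O[u^{\pm1}]$ equivariantly.

For $M\in\mathcal U$, consider the underlying $\mathbb Q_q$-module spectrum $N=(M\otimes\kappa)[1/p]$, with its $\Gamma$-action. Dualizable $K(n)$-local $E$-modules are perfect [Mat, Proposition 10.11]. Hence each $\pi_iN$ is finite-dimensional.

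Regard $N$ as a module over $\mathbb Q_q[T^{\pm1}]$, with $T$ acting by $\gamma$, and localize it at the prime ideal $(T-1)$. On homotopy groups this extracts the generalized eigenspace of $T$ for the eigenvalue $1$. The isomorphism $u\colon\pi_iN\to\pi_{i+2}N$ multiplies eigenvalues by $1+2p$, which has infinite order. The localization thus has finite-dimensional total homotopy.

Remembering only the action of $\mu$, we obtain an exact functor

$$\Psi\colon\mathcal U[1/p]\longrightarrow\mathrm{Perf}(\mathbb Q_q)^{B\mu}.$$

It sends $\chi^a$ to the character of weight $a$, placed in degree zero.

The K-theory of the target is a sum of copies of $K(\mathbb Q_q)$ indexed by the characters of $\mu$. The map $\mathbb Z_{(p)}\to\pi_0L_{T(1)}K(\mathbb Q_q)$ is injective, since $L_{T(1)}K(\overline{\mathbb Q}_p)\simeq KU_p$ [Sus]. Hence $\Psi(e_d)\ne0$. ∎

### 2.3 Concentration

In this subsection and the next, $R$ is a $K(n)$-local $\mathbb E_1$-algebra over $J$ and $\mathcal C=\mathcal C_R$. The category $\mathcal U$ acts on $\mathcal C$, so the idempotents $e_d$ split the functor $K(\mathcal C^{(-)})$ on spans.

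We first show that torsion objects do not contribute when $d>1$.

**Lemma 2.9.** *For $d>1$ and every $p$-space $A$, the map*

$$e_dL_{T(1)}K(\mathcal C^A)\longrightarrow e_dL_{T(1)}K(\mathcal C^A[1/p])$$

*is an isomorphism.*

*Proof.* Let $\mathcal T\subset\mathcal C^A$ consist of the $p$-power torsion objects. It suffices to show that $[\chi]$ acts trivially on $\pi_*K(\mathcal T)$. By (2) we have $[\chi]=[\lambda]^{-1}$, and this class has order prime to $p$. It is thus enough to show that each element of $\pi_*K(\mathcal T)$ is fixed by $[\lambda]^{p^k}$ for some $k$.

Let $\mathcal T_r$ be the stable category of objects $M\in\mathcal T$ equipped with a retraction of $M\to M/p^r$. Its mapping spectra have the form

$$\mathrm{fib}\big(\hom(M,N)\to\hom(\Sigma M,N)\big).$$

The map $\mathbb S/p^{r+1}\to\mathbb S/p^r$ induces a functor $\mathcal T_r\to\mathcal T_{r+1}$. It acts as the identity on the first term and as $p$ on the second. Since all objects are torsion, we get $\operatorname{colim}_r\mathcal T_r\simeq\mathcal T$. Every class in $\pi_*K(\mathcal T)$ therefore comes from some $\mathcal T_r$.

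Choose $k$ with $\gamma^{p^k}\equiv1\pmod{p^r}$. By (1), the inclusion of the bottom cell lifts to a map $\mathbb 1\to\lambda^{p^k}/p^r$. For $M\in\mathcal T_r$ we obtain a natural map

$$M\longrightarrow\lambda^{p^k}\otimes M/p^r\longrightarrow\lambda^{p^k}\otimes M$$

in $\mathcal T$. It becomes the identity after applying the conservative functor $E\otimes_J-$, so it is an isomorphism. Hence $[\lambda]^{p^k}$ fixes the image of $\pi_*K(\mathcal T_r)$. ∎

We now use both descriptions of $\mathcal U^{A_j}$. Let $x\colon\mathrm{pt}\to A_j$ be the base point.

- As a limit, $\mathcal U^{A_j}$ has the pointwise tensor product. Its unit has endomorphism ring $J^{A_j}$.
- As the colimit $\mathcal U[A_j]$, it has a convolution product, since $A_j$ is a commutative group. By Theorem 2.1 its unit is $x_!\mathbb 1$, whose endomorphism ring is the group ring $J[A_{j-1}]$.

Both products extend the same action of $\mathcal U$.

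**Lemma 2.10.** *Let $j\ge1$ and suppose that $r_j(d)=0$. Let $(\mathcal V,H)$ be one of the following pairs:*

- *$\mathcal U^{A_j}$ with the pointwise product, and $H=\pi_0E^{A_j}$;*
- *$\mathcal U^{A_{j+1}}$ with the convolution product, and $H=\pi_0E[A_j]$.*

*Then $e_d\,[(1-\epsilon)\mathbb 1_{\mathcal V}]=0$ in $K_0(\mathcal V[1/p])$.*

*Proof.* By (1), evenness and Lemma 2.6(1), homotopy classes of maps $\chi^a\otimes\mathbb 1_{\mathcal V}\to\mathbb 1_{\mathcal V}$ form the weight $a$ part of $H$. This identification is compatible with products. In particular, $\epsilon$ is an idempotent endomorphism of the unit of $\mathcal V[1/p]$.

By Lemma 2.6(3), we can write

$$1-\epsilon=\sum_{i=1}^k s_is_i'$$

in $H[1/p]$, where $s_i$ has weight $a_i$ with $d\nmid a_i$. Taking weight zero components, we may assume that $s_i'$ has weight $-a_i$.

Consider the Koszul object

$$Q=(1-\epsilon)\bigotimes_{i=1}^k\mathrm{cofib}\big(s_i\colon\chi^{a_i}\otimes\mathbb 1_{\mathcal V}\to\mathbb 1_{\mathcal V}\big).$$

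Inverting $s_is_i'$ makes $s_i$ invertible, so $s_is_i'$ acts nilpotently on $Q$. These endomorphisms commute, and their sum is the identity of $Q$. Hence $Q=0$. Taking classes gives

$$\prod_{i=1}^k(1-[\chi]^{a_i})\cdot[(1-\epsilon)\mathbb 1_{\mathcal V}]=0.$$

Each factor $1-[\chi]^{a_i}$ is invertible on the $e_d$-part. ∎

Ambidexterity in $\mathrm{Sp}_{K(n)}$ provides maps in $\mathcal U^{A_j}$

$$\mathbb 1\xrightarrow{\ a\ }x_*\mathbb 1\simeq x_!\mathbb 1\xrightarrow{\ b\ }\mathbb 1.$$

Put $t=ba\in\pi_0E^{A_j}$. Its restriction to the base point is $c=|A_{j-1}|$, which is a power of $p$ by Theorem 2.3(2).

A map $x_!\mathbb 1\to\mathbb 1$ is determined by its adjoint. Hence $yb=x^*(y)b$ for every endomorphism $y$ of the underlying constant local system of $E$-modules. It follows that $t/c$ is the idempotent $\epsilon$ of $\pi_0E^{A_j}[1/p]$.

**Proposition 2.11.** *Suppose that $d$ is $m$-free and $2\le j\le m$. Then $e_d[x_!\mathbb 1]=e_d[\mathbb 1]$ in $K_0(\mathcal U^{A_j}[1/p])$.*

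*Proof.* Let $\epsilon'$ be the idempotent of the zero section in $\pi_0E[A_{j-1}][1/p]$. For $y\in\pi_0E[A_{j-1}]$, viewed as an endomorphism of $x_!E$, adjunction gives $by=\mathrm{counit}(y)b$. Therefore

$$(ab)y=\mathrm{counit}(y)\,ab,\qquad b(ab)=tb=cb.$$

The second identity says that $ab$ has counit $c$. Thus $ab/c=\epsilon'$.

Since $ba/c=\epsilon$, the summands $\epsilon\mathbb 1$ and $\epsilon'x_!\mathbb 1$ are isomorphic. Now apply Lemma 2.10 to the pointwise product, using $r_j(d)=0$, and to the convolution product, using $r_{j-1}(d)=0$. This gives

$$e_d[\mathbb 1]=e_d[\epsilon\mathbb 1]=e_d[\epsilon'x_!\mathbb 1]=e_d[x_!\mathbb 1].\qquad∎$$

### 2.4 The Segal Condition

**Proposition 2.12.** *If $d$ is $m$-free, then the functor*

$$F(A)=e_dL_{T(1)}K(\mathcal C^A[1/p])$$

*on $\mathrm{Span}_m$ is Segal.*

*Proof.* The functor $F$ sends finite disjoint unions to products. Let $g\colon A\to A_j$ be a map of $m$-truncated $p$-spaces with $1\le j\le m$, and let $f\colon A'\to A$ be its fiber. We first prove that $F$ satisfies Čech descent along $f$.

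*The case $j\ge2$.* For $Y\to A$, write $f_Y\colon Y\times_AA'\to Y$ for the projection. The span functoriality gives maps

$$F(Y)\xrightarrow{\ f_Y^*\ }F(Y\times_AA')\xrightarrow{\ f_{Y!}\ }F(Y),$$

natural in $Y$. By the projection formula, their composite is multiplication by the pullback of $[x_!\mathbb 1]$. It is an isomorphism by Proposition 2.11.

Thus, on spaces over $A$, the presheaf $F$ is a retract of $F(-\times_AA')$. The latter satisfies descent along $f$, because the Čech nerve of $f$ splits after pullback to $A'$. Hence so does $F$.

*The case $j=1$.* Here $f$ is a $C_p$-cover, and we must show that $F(A)\simeq F(A')^{hC_p}$.

The idempotent $g^*\epsilon$ splits $\mathcal C^A[1/p]$ as a product $\mathcal A\times\mathcal B$, where $g^*\epsilon$ is the identity on $\mathcal A$ and zero on $\mathcal B$. The category $\mathcal B$ is a module over $(1-\epsilon)\mathcal U^{A_1}[1/p]$. Hence $e_dK(\mathcal B)=0$ by Lemma 2.10.

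We claim that

$$f^*\colon\mathcal A\longrightarrow(\mathcal C^{A'}[1/p])^{hC_p}$$

is an equivalence. For $M,N\in\mathcal C^A$, restriction and transfer give maps in both directions between

$$\pi_*\hom(M,N)\qquad\text{and}\qquad\big(\pi_*\hom(f^*M,f^*N)\big)^{C_p}.$$

Their composites are multiplication by $g^*t=p\,g^*\epsilon$ and by $p$. This proves full faithfulness.

As $p$ is invertible, every object of the target is a retract of the object induced from its underlying object $N_0$. This induced object is the image of $f_!N_0$. Since $\mathcal A$ is idempotent complete, the claim follows. Theorem 2.3(3), with $h=0$, now gives $F(A)\simeq F(A')^{hC_p}$.

*Conclusion.* The maps $f$ considered above are closed under base change, so they are of universal descent for $F$. Maps of universal descent are closed under composition [LZ, Lemma 3.1.2].

Let $A$ be connected and non-contractible, with first non-zero homotopy group $\pi_jA$. A surjection $\pi_jA\to C_p$ defines a map $A\to A_j$. Its fiber is connected and has smaller total order of homotopy groups. Iterating, we factor $\mathrm{pt}\to A$ into maps of universal descent. Therefore

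$$F(A)\simeq\operatorname{Tot}F\big((\Omega A)^\bullet\big).$$

By induction on the truncation level, starting with finite sets, the right-hand side is $\operatorname{Tot}F(\mathrm{pt})^{(\Omega A)^\bullet}\simeq F(\mathrm{pt})^A$. ∎

**Theorem 2.13.** *There is an isomorphism*

$$K^{[m]}_{T(1)}(R)\simeq\prod_{d\ m\text{-free}}e_d\,L_{T(1)}K(\mathcal C_R[1/p]).$$

*For $R=J$, every factor is non-zero.*

*Proof.* The functor $L_{T(1)}K(\mathcal C^{(-)})$ is the product of the functors $F_d=e_dL_{T(1)}K(\mathcal C^{(-)})$.

Suppose that $d$ is not $m$-free, and choose $1\le j\le m$ with $r_j(d)>0$. By Corollary 2.7, $|A_j|$ acts on every value of $F_d$ as a positive power of $p$. The $T(1)$-local colimit $F_d[|A_j|^{-1}]$ is therefore zero. On the other hand, $|A_j|$ is invertible on all $T(1)$-local Segal functors, by Theorem 2.3. The reflection preserves colimits and commutes with $|A_j|$, so it sends $F_d$ to zero.

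Suppose that $d$ is $m$-free. Then $d>1$, since $r_1(1)=n$. By Lemma 2.9 and Proposition 2.12, the functor $F_d$ is already Segal, with the stated value at the point.

The last assertion is Proposition 2.8. ∎

### 2.5 Consequences

**Theorem 2.14.** *Let $R$ be $\mathbb S_{T(n)}$ or $\mathbb S_{K(n)}$.*

1. *We have $K^{[m]}_{T(1)}(R)\ne0$ if and only if $p$ is odd or $m<n$.*
2. *In these cases, the spectrum $K^{[m]}(J)$ is not $T(n+1)$-local.*
3. *If $p$ is odd, the spectrum $K^{[m]}(R)$ is not $T(n+1)$-local. For $m\ge n$ it has a non-zero factor on which $|A_n|=1$, so it is not of semiadditive height exactly $n+1$.*

*Proof.* For non-empty $I$, the sum $\sum_{i\in I}p^i$ lies between $1$ and $(q-1)/(p-1)$. The upper bound is attained only when $|I|=n$. Hence $q-1$ is $m$-free exactly when $p$ is odd or $m<n$.

In these cases, Theorem 2.13 gives a non-zero commutative ring

$$S=e_{q-1}K^{[m]}_{T(1)}(J).$$

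It receives a ring map from $K^{[m]}_{T(1)}(R)$, which is therefore non-zero. It also receives a ring map from the factor $e_{q-1}K^{[m]}(J)$. This factor is thus non-zero, and $|A_1|=1$ on it by Corollary 2.7. Since $n+1\ge2$, Theorem 2.3(1) and (2) show that it is not $T(n+1)$-local. This proves (2) and one direction of (1).

Let $y\in K_0(\mathcal C_R)$ be the class of $R[A_n]$. By [CSY3], the ring $R[A_n]$ is the product of $R$ with an $\mathbb F_p^\times$-Galois extension of $R$. Therefore

$$(y-1)^2=(p-1)(y-1).$$

If $p=2$, this Galois extension is $R$ itself, so $y=2$. For $m\ge n$, it follows that $2=|A_n|$ is invertible in the $T(1)$-local ring $K^{[m]}_{T(1)}(R)$. This ring is therefore zero, which completes (1).

If $p$ is odd, then $e=(p-y)/(p-1)$ is an idempotent with $ye=e$. Since $r_n(q-1)=0$, Corollary 2.7 shows that $e$ maps to $1\in\pi_0S$. Hence $e\ne0$ in $\pi_0K^{[m]}(R)$. For $m\ge n$, the factor it cuts out has $|A_n|=1$.

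By Theorem 2.3(3), the functor $A\mapsto L_{T(n+1)}K(\mathcal C_R^A)$ is Segal on all $p$-spaces. So $y$ acts on $L_{T(n+1)}K(\mathcal C_R)$ as the cardinality $|A_n|$, and $e$ maps to zero there by Theorem 2.3(2).

If $K^{[m]}(R)$ were $T(n+1)$-local, it would coincide with $K^{[m]}_{T(n+1)}(R)\simeq L_{T(n+1)}K(\mathcal C_R)$. This contradicts $e\ne0$ and proves (3). ∎

Finally, take $n=1$ and $p\ge5$, so that $J=\mathbb S_{K(1)}$. By [BHLS], the spectrum $K(\mathbb S_{K(1)})$ is asymptotically $L_2^f$-local. In particular, $K(\mathbb S_{K(1)})\otimes W$ is bounded above for a finite spectrum $W$ of type $3$.

**Theorem 2.15.** *Let $p\ge5$. For every $K(1)$-local $\mathbb E_1$-ring $R$,*

$$K^{[m]}(R)\simeq L_{T(2)}K(R)\times(1-e_1)\,L_{T(1)}K(\mathcal C_R[1/p]).$$

*Proof.* Let $\mathcal D$ be the category of modules over $K^{[m]}(\mathbb S_{K(1)})$ in Segal functors. It is stable, $p$-local and $1$-semiadditive, and it contains $K^{[m]}(R)$.

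We first show that $\mathcal D$ is $L_2^f$-local. For a commutative algebra in such a category, every torsion element of $\pi_0$ is nilpotent [CSY1, §4.3]. Hence $\mathbb F_p\otimes\mathbb 1_{\mathcal D}=0$.

The spectrum $K(\mathbb S_{K(1)})\otimes W$ is bounded above and $p$-power torsion. It thus lies in the localizing subcategory generated by $\mathbb F_p$, and tensors $\mathbb 1_{\mathcal D}$ to zero. Since $\mathbb 1_{\mathcal D}$ is a module over $K(\mathbb S_{K(1)})$, we get $W\otimes\mathbb 1_{\mathcal D}=0$, as required.

The idempotent $e_1$ splits $\mathcal D$ as $\mathcal D'\times\mathcal D''$, with $e_1=0$ on $\mathcal D'$ and $e_1=1$ on $\mathcal D''$. By Corollary 2.7, we have $|A_1|=1$ on $\mathcal D'$ and $|A_1|=p$ on $\mathcal D''$.

Colimit preserving functors between $1$-semiadditive categories preserve this cardinality. Comparing with Theorem 2.3(2), and writing $\mathrm{Sp}_{T(0)}$ for rational spectra, we obtain

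$$\mathcal D'\otimes\mathrm{Sp}_{T(h)}=0\quad(h=0,2),\qquad\mathcal D''\otimes\mathrm{Sp}_{T(h)}=0\quad(h=0,1).$$

An $L_h^f$-local presentable stable category is a recollement of its tensor products with $\mathrm{Sp}_{T(h)}$ and with $L_{h-1}^f\mathrm{Sp}$. Applying this for $h=2$ and $h=1$ shows that $\mathcal D'$ is $T(1)$-local and $\mathcal D''$ is $T(2)$-local.

It follows that $(1-e_1)K^{[m]}(R)$ has $T(1)$-local values. By its universal property, it is $(1-e_1)K^{[m]}_{T(1)}(R)$. Theorem 2.13 identifies this with the second factor in the statement.

Similarly, $e_1K^{[m]}(R)$ is $e_1K^{[m]}_{T(2)}(R)$. The complementary factor of $K^{[m]}_{T(2)}(R)$ has $|A_1|=1$, so it vanishes. Theorem 2.3(3) then gives $e_1K^{[m]}(R)\simeq L_{T(2)}K(R)$. ∎
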